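# The Data-Rate Theorem for Vector Gaussian Channels With Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider real-time estimation of an unstable linear time-invariant (LTI) vector source over parallel Gaussian channels when the feedback link is itself a noisy, power-constrained Gaussian channel. Every linear code fails in this setting. We prove that the data-rate theorem nevertheless survives. Let $\rho$ be the spectral radius of the source. If the feedback capacity is at least $2\log\rho$, then bounded estimation error covariance (EEC) is achievable exactly when the forward capacity exceeds the topological entropy. This holds for every source and every forward channel, and it becomes false when the total feedback signal-to-noise ratio is below $2\log\rho$. For arbitrary powers, we give an explicit sufficient condition, together with necessary conditions that apply to all nonlinear interactive codes. When the antistable poles have equal magnitudes, these conditions match within the absolute factor $2e$, and they are asymptotically exact for sources with many slow modes. The minimum total forward power is also found when the feedback capacity is at least $2\log\rho$.

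## I. Introduction

How much communication does it take to track an unstable system? The data-rate theorem answers that the capacity of the link must exceed the topological entropy of the system. Versions of it are known for digital links [2] and for Gaussian channels [3]–[5].

On Gaussian channels, the estimation schemes that reach this limit let the encoder know the channel output exactly. With such feedback, Han et al. [6] studied linear codes for vector channels, following related work on stabilization by Zaidi et al. [7]. Jin, Li, Hara, and Chen [1] then characterized the power that LTI codes need for cyclic sources by two majorization inequalities. They note that noiseless feedback is an idealization [1, Remark 1]. The anytime codes of Sahai and Mitter [5] use the same idealization to reach the Shannon capacity.

The idealization is not harmless. With noise on the feedback link, the signal-to-noise ratio (SNR) that a linear scheme delivers grows only linearly in time. This is the Elias–Butman bound [8], whose asymptotic tightness is treated in [9]. An unstable source needs exponential growth, so the codes of [1], [6] break down under arbitrarily weak feedback noise. It is therefore natural to ask whether the data-rate theorem is itself an artifact of perfect feedback.

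The available results on imperfect feedback address other questions. Gattami [10] considered filtering of a scalar source with noisy feedback. Kim, Lapidoth, and Weissman [11] showed that, for two messages, the error exponent with coded noisy feedback is finite; see [12] for finitely many messages. Block codes of positive rate were studied in [13] for noisy feedback and in [14] for noiseless rate-limited feedback. The closest results are for streaming over discrete channels. Sahai and Draper [15] showed that a feedback capacity larger than the target reliability recovers the performance of a noiseless-feedback scheme, provided that the decoder may postpone its decisions. Sahai [16] obtained hard-deadline guarantees when both links are erasure channels. An estimator cannot postpone its output, and Gaussian links do not reveal their errors. To our knowledge, neither a capacity-achieving code nor a comparable converse was known for tracking over Gaussian channels with noisy feedback.

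This paper supplies both, in three main results.

First, we construct a code that achieves bounded EEC whenever the forward capacity exceeds the topological entropy and the two links together have an explicit reserve. In particular, a feedback capacity of $2\log\rho$ restores the data-rate theorem exactly. The forward link pays for all antistable poles, whereas the feedback link pays only for the largest. No assumption is made on the Jordan structure.

Second, we prove converses for arbitrary codes. For every source, the data-rate theorem fails if the total feedback SNR is below $2\log\rho$. For sources whose antistable poles have equal magnitudes, our reserve is necessary up to the factor $2e$, at all SNRs and in all dimensions. The factor tends to one for sources with many slow modes.

Third, under a total power constraint, a feedback capacity of $2\log\rho$ makes Shannon water-filling achievable. This power is never larger, and can be strictly smaller, than what LTI codes need with perfect feedback.

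Several classical ideas enter the proofs. The code uses zooming quantization [2], rare high-power signals [11], threshold decoding [18], fractional-moment expurgation [19], and rewinding [17]. The main converse reveals the past to the decoder, as in fixed-delay converses [21], and uses a Plotkin–Johnson counting argument. The converse for the largest pole uses Talagrand's inequality [20] and is related to the limits on protecting a special bit at capacity [22].

Sections II and III contain the model and the tools. Sections IV and V treat subchannel and total power constraints. Examples and conclusions follow in Sections VI and VII.

## II. Problem Formulation

The source is
$$x(k+1)=Ax(k)+v(k),\qquad A\in\mathbb R^{n\times n},$$
where the $v(k)$ are i.i.d. $\mathcal N(0,V)$ with $V>0$, and $x(0)$ is Gaussian or deterministic. List the antistable eigenvalues of $A$, with algebraic multiplicity, so that $|\lambda_1|\ge\dots\ge|\lambda_{n_a}|>1$, where $n_a\ge1$. With natural logarithms, put
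$$h_r=\log|\lambda_r|,\qquad H_r=h_1+\dots+h_r,\qquad h=h_1=\log\rho,\qquad H=H_{n_a}.$$
Thus $H$ is the topological entropy.

There are $l\ge1$ forward subchannels and $L-l\ge1$ feedback subchannels:
$$y(k)=s(k)+w(k)\in\mathbb R^{l},\qquad z(k)=u(k)+w_b(k)\in\mathbb R^{L-l}.$$
The subchannel noises are independent, white, and Gaussian. We rescale subchannel $i$ by its noise standard deviation $\sigma_i$, so all noises have unit variance. Write $a=(s,u)$ for the stacked inputs and $\eta=(w,w_b)$ for the stacked noises.

A *code* consists of measurable maps of the following form.

- The encoder computes $s(k)$ from $x(0),\dots,x(k)$, $z(0),\dots,z(k-1)$, and $\omega$.
- The decoder computes $\hat x(k)$ and $u(k)$ from $y(0),\dots,y(k)$ and $\omega$.

Here $\omega$ is common randomness, as in [16]. The variables $\omega$, $x(0)$, $v$, and $\eta$ are mutually independent. The EEC is *bounded* if $\sup_k\mathbb E\|x(k)-\hat x(k)\|^2<\infty$. Since the codes may vary with time, we do not require the covariance to converge.

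- **Problem 1:** Given $g_1,\dots,g_L>0$, find a code with bounded EEC such that
$$\limsup_{k\to\infty}\mathbb E\,a_i(k)^2<g_i,\qquad i=1,\dots,L.\tag{1}$$
- **Problem 2:** Do the same with (1) imposed only for $i>l$, and with $\limsup_k\sum_{i\le l}\sigma_i^2\,\mathbb E\,s_i(k)^2<p$.

All inputs are required to have finite second moments. The forward capacity, the feedback capacity, and the total feedback SNR are
$$C_f=\sum_{i\le l}\tfrac12\log(1+g_i),\qquad C_b=\sum_{i>l}\tfrac12\log(1+g_i),\qquad G_b=\sum_{i>l}g_i .$$

Call a code *linear* if $s$ and $u$ are affine in the observed signals, with deterministic and possibly time-varying coefficients. The following form of the Elias–Butman bound [8] is proved in Appendix B.

**Proposition 1.** *Every linear code of finite power satisfies $\mathbb E\|x(N)-\hat x(N)\|^2\ge c\rho^{2N}/N$ for some $c>0$ and all $N\ge1$.*

## III. Preliminaries

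### A. Densities of an Interactive Code

Let $\phi$ be the standard Gaussian density in any dimension. Call a map of $\mathbb R^N$ *triangular with diagonal* $c>0$ if its $j$th output is $c$ times its $j$th input plus a measurable function of the earlier inputs. By Fubini's theorem, such a map is a bijection that multiplies volume by $c^N$.

We order channel uses by time, with forward before feedback. Once the source and $\omega$ are fixed, $s$ is a function of $z$ and $u$ is a function of $y$. The map $\eta\mapsto(y,z)$ is then triangular with diagonal $1$, so the outputs have density
$$p(y,z)=\phi\big(y-s(z)\big)\,\phi\big(z-u(y)\big).\tag{2}$$

We also need the Gaussian transportation inequality. Here $\mathrm{KL}$ denotes relative entropy.

**Lemma 1** (Talagrand [20]). *Any law $P$ on $\mathbb R^N$ admits a coupling of $X\sim P$ and $X'\sim\mathcal N(0,I)$ with $\mathbb E\|X-X'\|^2\le2\,\mathrm{KL}(P\,\|\,\mathcal N(0,I))$.*

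The coupling can be built from successive conditional quantiles, so it depends measurably on $P$.

### B. A Codeword Test

For $t\ge1$ and $R>0$, define
$$\Gamma_g(t)=\sum_{i=1}^L\tfrac12\log\Big(1+\frac{g_i}{t}\Big),\qquad \mathcal E_g(R)=\max_{t\ge1}\ t\,\big(\Gamma_g(t)-R\big).\tag{3}$$
We call $\mathcal E_g(R)$ the *reserve* at rate $R$. Taking $t=1$ gives $\mathcal E_g(R)\ge C_f+C_b-R$. The reserve is continuous and nondecreasing in $g$. It is also concave in $g$, because $t\log(1+g_i/t)$ is jointly concave.

Let $\Gamma_f$ and $\Gamma_b$ be the forward and feedback parts of $\Gamma_g$. A *random forward word* of length $N$ has independent entries, distributed as $\mathcal N(0,g_i)$ on subchannel $i$. Let $q$ be the density of the resulting output. For fixed $\varepsilon>0$, an output $Y$ *accepts* a word $X$ if
$$\phi(Y-X)\ge e^{N(C_f-\varepsilon)}q(Y).$$

**Lemma 2.** *Let $X,X'$ be independent random forward words, and let $Y$ be the output when $X$ is sent. The probability that $Y$ does not accept $X$ is exponentially small in $N$. Moreover, for $t\ge1$,*
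$$\mathbb E\Big[\mathbb P(Y\text{ accepts }X'\mid X,X')^{1/t}\Big]\le e^{-N(\Gamma_f(t)-\varepsilon)}.$$
*The same holds on the feedback link, with $C_b$ and $\Gamma_b$ in place of $C_f$ and $\Gamma_f$.*

*Proof:* The first claim is Chernoff's bound for $\log(\phi(Y-X)/q(Y))$, a sum of $N$ i.i.d. terms of mean $C_f$.

For the second, Markov's inequality bounds the conditional probability by $e^{N\varepsilon}$ times a product over the entries. For entries $x,x'$ with SNR $g$, put $b=g/(1+2g)$. The corresponding factor is
$$\frac1{\sqrt{1+g}}\int\frac{\phi(y-x)\phi(y-x')}{q(y)}\,dy=\sqrt{1-b}\,\exp\Big(-\frac{(x-x')^2}{4}+\frac{(x+x')^2}{4(1+2g)}\Big).$$
The variables $x\pm x'$ are independent $\mathcal N(0,2g)$. With $\alpha=1/t$, the $\alpha$th moment of this factor is therefore
$$(1-b)^{\alpha/2}(1-\alpha b)^{-1/2}(1+\alpha g)^{-1/2}\le(1+\alpha g)^{-1/2},$$
since $(1-b)^\alpha\le1-\alpha b$. Multiplying over the entries gives the claim. ∎

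### C. A Zooming Quantizer

The next lemma is a variant of adaptive quantization [2] that controls the damage done by wrong symbols. Its proof is in Appendix B.

**Lemma 3.** *Let $R>H$. For every large integer $B$, the samples $x(B),x(2B),\dots$ can be causally encoded into symbols $m_1,m_2,\dots$ from an alphabet of size $M=\lfloor e^{BR}\rfloor$ with the following property. There are a reconstruction map $c$, a number $\theta=B(2h+o(1))$, and functions $W_k$ of the source with $\sup_k\mathbb EW_k^2<\infty$, such that*
$$\|x(kB)-c(\nu)\|^2\le9\,e^{\theta j}\,W_k^2$$
*for every string $\nu$ of length $k$ that begins with $m_1,\dots,m_{k-j}$.*

## IV. Coding With Subchannel Power Constraints

### A. Main Result

**Theorem 1.** *Problem 1 is solvable if*
$$C_f>H\quad\text{and}\quad\mathcal E_g(H)>2h.\tag{4}$$
*In particular, it is solvable if $C_f>H$ and $C_f+C_b>H+2h$.*

**Theorem 2.** *Suppose Problem 1 is solvable. Then $C_f>H$, and for $r=1,\dots,n_a$,*
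$$\mathcal E_g(H_r)\ge h_r/e,\tag{5}$$
$$C_f+C_b\ge H_r+\frac{2h_r}{1+3h_r+3/(2r)}.\tag{6}$$
*Furthermore, with $K=G_b+\sum_{i\le l}g_i(1+g_i)$,*
$$G_b+\sqrt{2K(C_f-H)}\ge2h.\tag{7}$$

The proofs are in Subsections IV-C and IV-D.

Suppose that the antistable poles have a common magnitude, as they do for every scalar source, and that $C_f>H$. Taking $r=n_a$ gives
$$\mathcal E_g(H)>2h\ \Longrightarrow\ \text{solvable}\ \Longrightarrow\ \mathcal E_g(H)\ge\frac{2h}{2e}.$$
Likewise, a surplus $C_f+C_b-H$ larger than $2h$ is sufficient, while a surplus of $2h(1-O(h+1/n_a))$ is necessary. Thus the feedback subchannels count toward reliability just as the forward ones do, although they contribute nothing to the rate.

### B. Solvability and Channel Capacity

Call the feedback channel *adequate* for a source if, for every forward channel, Problem 1 is solvable exactly when $C_f>H$.

**Theorem 3** (data-rate theorem with noisy feedback). *For every source:*

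1. *the feedback channel is adequate if $C_b\ge2\log\rho$;*
2. *it is not adequate if $G_b<2\log\rho$.*

*If the antistable poles have a common magnitude, it is also not adequate when $C_b<2h/(1+3h+3/(2n_a))$.*

*Proof:* The first claim follows from Theorem 1 and the necessity of $C_f>H$. For the others, take one forward subchannel with $C_f$ slightly larger than $H$. Then (7), respectively (6) with $r=n_a$, fails. ∎

For a single feedback subchannel, the critical SNR thus lies between $2\log\rho$ and $\rho^4-1$. The ratio of these bounds tends to $2$ as $\rho\downarrow1$. For large $\rho$, the choice $t>1$ in (3) does much better.

**Corollary 1.** *Let $l=1$ and $L=2$. If $g_2\ge e^2\max\{1,4h^2\}$, then Problem 1 is solvable exactly when $C_f>H$. For a scalar source, this equivalence requires $g_2\ge(1-o(1))h^2$ as $h\to\infty$.*

*Proof:* If $C_f>H$, then $\Gamma_g(t)-H>\frac12\log(g_2/t^2)$. Taking $t=\sqrt{g_2}/e$ gives $\mathcal E_g(H)>t\ge2h$.

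For the second claim, we may assume $g_2\le h^2$. Letting $g_1\downarrow e^{2h}-1$ in (5) gives a $t\ge1$ with
$$\frac t2\log\Big[\Big(\frac1t+e^{-2h}\Big)\Big(1+\frac{g_2}t\Big)\Big]\ge\frac he .$$
Positivity of the logarithm forces $t=O(h)$. The bracket is then at most $(g_2+O(h))/t^2$, so the left side is at most $\sqrt{g_2+O(h)}/e$. ∎

A fast scalar source therefore needs a forward SNR above $\rho^2-1$, and operating at this limit takes a feedback SNR of exact order $\log^2\rho$.

### C. Proof of Theorem 1 and Encoder-Decoder Design

The decoder keeps a tentative version of the whole symbol history. Both links test it in every frame, and a failed test starts a short high-power repair. The encoder also orders a repair whenever the realized codewords leave too large a risk of an undetected error.

*Step 1: Parameters.* Decrease $g$ slightly so that (4) still holds. It then suffices to keep the powers at most $g_i$. Choose $t\ge1$, $R>H$, and $\varepsilon\in(0,1)$ with
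$$C_f-R>\varepsilon,\qquad\Gamma_g(t)-R>2\varepsilon+2(1+\varepsilon)h/t.\tag{8}$$
Let $B$ be large, and set $D=\lceil2/\varepsilon\rceil$, $b=\lceil B/\sqrt{\log B}\rceil$, and
$$B'=B-1-D(2b+1)=B-o(B).$$
All estimates below are uniform in the frame index.

Frame $k\ge1$ occupies times $kB,\dots,(k+1)B-1$. At its start, the encoder knows the string $\mu_k=(m_1,\dots,m_k)$ from Lemma 3. At its end, the decoder holds a string $\hat\mu_k$ of length at most $k$. The strings $\mu_0$ and $\hat\mu_0$ are empty. A *child* of a string is an extension by one symbol.

For each frame $k$ and string $\nu$, the common randomness supplies a forward word $X_k(\nu)$ and a feedback word $U_k(\nu)$ of length $B'$. For each of the $D$ repair rounds, it also supplies a uniform *tag* for $\nu$ in $\{0,\dots,B-1\}^b$. All these variables are independent.

Control signals use one subchannel in each direction. An integer $j$ is sent with amplitude $Bj$ and read by rounding. A tag takes $b$ channel uses, and so does a source symbol, since $B^b\ge M$. An invalid received symbol is replaced by a fixed valid one.

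*Step 2: The code.* Frame $k$ has three phases.

1. *Data.* The encoder sends $X_k(\mu_k)$ while the decoder sends $U_k(\hat\mu_{k-1})$.
2. *Flag.* The encoder sends $0$ if its received signal accepts $U_k(\mu_{k-1})$ and the frame is not *forced*, as defined in (10) below. Otherwise it sends $1$. Suppose the decoder reads $0$, the string $\hat\mu_{k-1}$ has length $k-1$, and exactly one of its children has an accepted forward word. Then the decoder takes this child as $\hat\mu_k$ and stays silent for the rest of the frame.
3. *Repair.* In all other cases, the decoder starts from $\nu=\hat\mu_{k-1}$ and performs $D$ rounds of the following exchange. The final $\nu$ is $\hat\mu_k$.
   - The decoder sends $j=k+1-|\nu|$.
   - The encoder listens in every frame. If it reads $j\in\{1,\dots,k+1\}$, it returns the tag of $\mu_{k+1-j}$ and the symbol $m_{k+2-j}$ (any symbol if $j=1$). Otherwise it is silent.
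   - If the received tag differs from that of $\nu$, the decoder deletes the last symbol of $\nu$, if there is one. Otherwise it appends the received symbol, unless $|\nu|=k$.

At each time $\tau$ of frame $k+1$, the decoder outputs $\hat x(\tau)=A^{\tau-kB}c(\hat\mu_k)$, with $\hat\mu_k$ padded arbitrarily to length $k$. Before frame $2$ it outputs zero.

It remains to define forced frames. If $|\nu|\le k$ and the longest common prefix of $\nu$ and $\mu_k$ has length $i$, put
$$\Phi_k(\nu)=(k-i)+\varepsilon(|\nu|-i).$$
This potential vanishes only at $\mu_k$. Let $\mathcal G$ be generated by the source and all the words, but not the tags, and put $\pi_k(\nu)=\mathbb P(\hat\mu_k=\nu\mid\mathcal G)$. For $|\nu|=k-1$ and a child $\nu'\ne\mu_k$, let
$$Q_k(\nu,\nu')=\mathbb P\big(X_k(\nu')\text{ and }U_k(\mu_{k-1})\text{ are accepted}\mid\mathcal G,\ \hat\mu_{k-1}=\nu\big),\tag{9}$$
and let $Q_k=0$ for all other pairs. Frame $k$ is forced if
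$$N_k:=\sum_{\nu,\nu'}\pi_{k-1}(\nu)\,Q_k(\nu,\nu')\,e^{\theta\Phi_k(\nu')}>e^{B^2}.\tag{10}$$
By induction, $N_k$ and $\pi_k$ depend only on $\mu_k$ and the words of frames $1,\dots,k$. The rule is therefore causal.

*Step 3: A drift inequality.* A frame has a *fault* if a noise sample in phase 2 or 3 has magnitude at least $B/2$, or if in some round $\nu\ne\mu_{|\nu|}$ but their tags agree. Given $\mathcal G$ and the earlier frames, the probability of a fault is at most $4Be^{-B^2/8}+DB^{-b}$. This is superexponentially small in $B$.

Suppose $\hat\mu_{k-1}=\nu$. A string $\nu'\ne\mu_k$ can be reached in three ways.

- *Repair without a fault.* We have $\Phi_k(\nu)=\Phi_{k-1}(\nu)+1$, and each round lowers a nonzero potential by at least $\varepsilon$. The outcome is determined by $\nu$ and $\mu_k$. If it is not $\mu_k$, its potential is at most $\Phi_{k-1}(\nu)-1$.
- *A fault.* At most $M+(M+2)^D=e^{O(B)}$ strings are reachable, and each has potential at most $\Phi_{k-1}(\nu)+D+2$.
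- *Acceptance without a fault.* This requires an unforced frame and has conditional probability at most $Q_k(\nu,\nu')$. The new potential is at most $\Phi_{k-1}(\nu)+1+\varepsilon$.

For $\alpha\in\{1,1/t\}$ and $\vartheta\in\{1,\theta\}$, define
$$S_k=\sum_{\nu\ne\mu_k}\big(\pi_k(\nu)e^{\vartheta\Phi_k(\nu)}\big)^\alpha,\qquad J_k=\sum_{\nu,\nu'}\big(\pi_{k-1}(\nu)Q_k(\nu,\nu')e^{\vartheta\Phi_k(\nu')}\big)^\alpha .$$
Then $S_0=0$. The three cases and the subadditivity of $x\mapsto x^\alpha$ give
$$S_k\le e^{-\alpha\vartheta}S_{k-1}+\beta(1+S_{k-1})+J_k\mathbf 1\{\text{frame }k\text{ is not forced}\},\tag{11}$$
where $\beta$ is deterministic and superexponentially small.

The probability (9) is a product of a forward and a feedback acceptance probability. The words of frame $k$ are independent of $(\mu_k,\pi_{k-1})$. Lemma 2 applies to the forward factor always, and to the feedback factor when $\nu\neq\mu_{k-1}$. Hence
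$$\mathbb EJ_k\le Me^{\alpha\vartheta(1+\varepsilon)-B'(\Gamma_f(1/\alpha)-\varepsilon)}\Big(1+\min\big\{1,e^{-B'(\Gamma_b(1/\alpha)-\varepsilon)}\big\}\,\mathbb ES_{k-1}\Big).\tag{12}$$

*Step 4: The EEC is bounded.* Take $(\alpha,\vartheta)=(1,\theta)$, so that $J_k=N_k$. For large $B$, (10) and (11) give $S_k\le\frac12S_{k-1}+1+e^{B^2}$ surely. Thus
$$\mathbb E\big[e^{\theta\Phi_k(\hat\mu_k)}\mid\mathcal G\big]\le1+S_k\le3+2e^{B^2}.$$
Since $W_k$ is $\mathcal G$-measurable, Lemma 3 yields
$$\sup_k\mathbb E\|x(kB)-c(\hat\mu_k)\|^2\le9(3+2e^{B^2})\sup_k\mathbb EW_k^2<\infty .$$
Prediction over at most $2B$ steps preserves boundedness.

*Step 5: The power constraints hold.* Take $(\alpha,\vartheta)=(1/t,\theta)$. By the second inequality in (8), the coefficient of $\mathbb ES_{k-1}$ in (12) is exponentially small. The constant term is $e^{O(B)}$. So (11) and (12) give $\mathbb ES_k\le e^{O(B)}$ and $\mathbb EJ_k\le e^{O(B)}$. Since $N_k^{1/t}\le J_k$,
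$$\mathbb P(\text{frame }k\text{ is forced})\le e^{O(B)-B^2/t}.\tag{13}$$

Next take $(\alpha,\vartheta)=(1,1)$. By the first inequality in (8), both coefficients in (12) are exponentially small. Hence, for some $c_0>0$,
$$\mathbb E\big[e^{\Phi_k(\hat\mu_k)}\mathbf 1\{\hat\mu_k\ne\mu_k\}\big]\le e^{-c_0B}.\tag{14}$$

In the data phase, the power of subchannel $i$ is exactly $g_i$, because the words are independent of the strings that select them.

In phases 2 and 3, all inputs vanish if the frame is unforced and has no fault, $\hat\mu_{k-1}=\mu_{k-1}$, both transmitted words are accepted, and no other child is accepted. By (13), (14), and Lemma 2 with a union bound over the children, this fails with exponentially small probability. Forward amplitudes are at most $B^2$, and feedback amplitudes are at most $B(\Phi_{k-1}(\hat\mu_{k-1})+D+2)$. Using (14) again, the power at each time of these phases is exponentially small. For large $B$, all constraints are met. ∎

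### D. Proof of Theorem 2

Fix a code that solves Problem 1. Inequality (7) and $C_f>H$ are proved in Appendix A. Here we prove (5) and (6).

A code may vary its power over time and at random, so we first localize the constraint. Call $\gamma\in\mathbb R_+^L$ a *local power vector* if the following holds for every $d$. Along some sequence $B\to\infty$, there are windows of $d$ consecutive blocks of length $B$, and numbers $\varepsilon_B\to0$, such that with probability at least $1/\log B$,
$$\big|\,\|a_{ji}\|^2/B-\gamma_i\big|\le\varepsilon_B\qquad\text{for all }j\le d,\ i\le L.\tag{15}$$
Here $a_{ji}\in\mathbb R^B$ is the input of subchannel $i$ in block $j$. The next lemma is proved in Appendix B.

**Lemma 4.** *Let $\mathcal C\subseteq\mathbb R_+^L$ be closed and convex, with $\mathcal C+\mathbb R_+^L\subseteq\mathcal C$. If $\mathcal C$ contains every local power vector, then $g\in\mathcal C$.*

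Among indices $r$ with the same $h_r$, the largest gives the strongest conditions (5) and (6). We therefore assume that $r=n_a$ or $h_r>h_{r+1}$. The core of the converse is the following lemma.

**Lemma 5.** *If $\gamma$ is a local power vector, $t\ge1$, and $\Gamma_\gamma(t)<H_r$, then*
$$\Psi:=(t-\sqrt t)\sum_{i=1}^L\frac{\gamma_i}{\gamma_i+t}\ \ge\ 2h_r.$$

The idea is to consider a fictitious observer who sees both links with the noise amplified by $\sqrt t$. This observer cannot identify the source. From two histories that he confuses, we build a third, in which the encoder sees the first and the decoder sees the second.

*Proof:* Suppose $\Psi<2h_r$. Choose integers $d>d_0\ge1$ such that
$$d\,\Gamma_\gamma(t)<d_0H_r,\qquad(d-j+1)\Psi\le2h_r(d-j)-2\quad\text{for }j\le d_0.\tag{16}$$
This is possible by first fixing a large $d-d_0$ and then taking $d$ large. Consider windows satisfying (15), consisting of times $k_0+1,\dots,k_0+dB$, and let $B\to\infty$.

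*Step 1: Messages inside the process noise.* Choose a surjection $P:\mathbb R^n\to\mathbb R^r$ with $PA=\bar AP$, where $\bar A$ has eigenvalues $\lambda_1,\dots,\lambda_r$. Put $F=\bar A^B$, so that $\|F^{-1}\|=e^{-Bh_r+o(B)}$. Let $\chi_j=Pv(k_0+(j-1)B)$, and write
$$B^{-1}\bar A^{B-1}\chi_j=m_j+\delta_j,\qquad m_j\in\mathbb Z^r,\quad\delta_j\in[0,1)^r.$$

Let $\Omega$ consist of $\omega$, $x(0)$, the channel noises up to time $k_0$, the $\delta_j$, and the process noise minus its conditional mean given $\chi_1,\dots,\chi_d$. Given $\Omega$, the $m_j$ and the channel noises in the window are independent. The source in blocks $1,\dots,j$ is then determined by $m_1,\dots,m_j$.

Up to a function of $\Omega$, the vector $B^{-1}Px(k_0+dB)$ equals
$$\xi(m)=\sum_{j=1}^dF^{d-j}m_j .$$
So the decoder's output yields an estimate $\hat\xi(y)$, also depending on $\Omega$, with
$$\mathbb E\|\xi(m)-\hat\xi(y)\|^2=O(B^{-2}).\tag{17}$$

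*Step 2: Typical histories.* Let $\mathcal T$ be the event that (15) holds and that, for all $j$ and $i$:

- (a) $\big|\|\eta_{ji}\|^2-B\big|\le B^{3/4}$ and $|\langle a_{ji},\eta_{ji}\rangle|\le B^{3/4}$;
- (b) $\|F^{-1}m_j\|\le1/(4d)$ and $\|\xi(m)-\hat\xi(y)\|<1/4$;
- (c) the density of $\delta_j$, evaluated at $\delta_j$, is at least $1/B$.

Conditions (a)–(c) fail with probability $O(B^{-1/2})$. For (a), use Chebyshev's inequality, noting that the inner product is a sum of martingale differences. For (b), use (17) and $F^{-1}m_j=\bar A^{-1}\chi_j/B-F^{-1}\delta_j$. For (c), integrate over the unit cube. Hence $\mathbb P(\mathcal T)\ge1/(2\log B)$.

The density of $m_j+\delta_j$ is at most $e^{-BH_r+o(B)}$. By (c), on $\mathcal T$,
$$\max_\nu\mathbb P(m_j=\nu\mid\Omega)\le e^{-BH_r+o(B)}.\tag{18}$$

Suppose $m$ and $m'$ satisfy the first part of (b) and first differ at index $j$. Then $F^{-(d-j)}(\xi(m)-\xi(m'))$ is within $1/2$ of a nonzero integer vector. Thus
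$$\|\xi(m)-\xi(m')\|\ge\tfrac12\|F^{-1}\|^{-(d-j)}\ge\tfrac12 .\tag{19}$$
In particular, $(\Omega,y)$ determines $m$ on $\mathcal T$.

*Step 3: Splicing two histories.* Put $O=a+\sqrt t\,\eta$ over the window. For fixed $(\Omega,m)$, the map $\eta\mapsto O$ is triangular, so we may label histories by $(\Omega,m,O)$. With $\kappa=1-t^{-1/2}$, the outputs are
$$(y,z)=t^{-1/2}O+\kappa a.\tag{20}$$

Consider two histories $(\Omega,m,O)$ and $(\Omega,m',O)$ in $\mathcal T$ whose messages first differ at $j$. Mark the signals of the second by primes. Their *splice* is the history with messages $m$ and outputs $(y',z)$. In it, the encoder sends $s$ and the decoder sends $u'$. By (b) and (19), its squared error is
$$\|\xi(m)-\hat\xi(y')\|^2\ge e^{2Bh_r(d-j)-o(B)}.\tag{21}$$

Let $\ell(m,m')=\log p(y,z\mid\Omega,m)-\log p(y',z\mid\Omega,m)$. Expanding the squares in (2) and using (20),
$$\ell(m,m')+\ell(m',m)=\langle s-s',y-y'\rangle+\langle u-u',z-z'\rangle=\kappa\|a-a'\|^2.\tag{22}$$

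Put $b_j=2h_r(d-j)-1$. Call a history in $\mathcal T$ *exposed* if it has such a partner $m'$, for some $j$, with $\ell(m,m')\le Bb_j$. Assign to each exposed history its first such partner in a fixed enumeration.

Fix $(\Omega,m)$. For each $m'$, (20) shows that $O\mapsto(y,z)$ and $O\mapsto(y',z)$ are both triangular with diagonal $t^{-1/2}$. Passing from a history to its splice with $m'$ therefore preserves volume. Splices with different assigned partners are distinct, because $y'$ determines $m'$. Integrating (21) over all splices gives
$$\mathbb E\|\xi(m)-\hat\xi(y)\|^2\ge e^{B-o(B)}\,\mathbb P(\text{exposed}).$$
By (17), the set $\mathcal S$ of unexposed histories in $\mathcal T$ thus satisfies
$$\mathbb P(\mathcal S)\ge1/(3\log B).\tag{23}$$

*Step 4: The observer has a short list.* Fix $(\Omega,O)$ and $j\le d_0$. Suppose that $J$ histories in $\mathcal S$ share $m_1,\dots,m_{j-1}$ and have distinct values of $m_j$. By causality, their inputs agree before block $j$. By (22), any two of them satisfy $\kappa\|a-a'\|^2>2Bb_j$.

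Let $\bar a$ be obtained from $O$ by multiplying subchannel $i$ by $\gamma_i/(\gamma_i+t)$. By (15), (a), and (16), each of these histories satisfies, on blocks $j,\dots,d$,
$$\kappa\|a-\bar a\|^2=(d-j+1)B\Psi+o(B)\le B(b_j-\tfrac12).$$
The sum of $\|a-a'\|^2$ over ordered pairs is at most $2J\sum\|a-\bar a\|^2$. Hence $(J-1)b_j\le J(b_j-\frac12)$, which gives $J\le2b_j$. Consequently, the histories in $\mathcal S$ with a given $(\Omega,O)$ contain at most $(2b_1)^{d_0}$ different prefixes $(m_1,\dots,m_{d_0})$.

*Step 5: Counting.* Let $q_t$ be the density on the space of $O$ with independent $\mathcal N(0,\gamma_i+t)$ entries on subchannel $i$. By (15) and (a), on $\mathcal T$,
$$p(O\mid\Omega,m)=t^{-dBL/2}\phi(\eta)\le e^{dB\Gamma_\gamma(t)+o(B)}q_t(O).$$
For each $O$, sum over $m$ using (18) and Step 4, and then integrate over $O$. This gives
$$\mathbb P(\mathcal S)\le\exp\big(B[d\,\Gamma_\gamma(t)-d_0H_r]+o(B)\big).$$
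By (16), this contradicts (23). ∎

*Proof of (5) and (6):* Let $\gamma$ be a local power vector. Lemma 5 with $t=1$ shows that $\Gamma_\gamma(1)\ge H_r$. Let $t\ge1$ solve $\Gamma_\gamma(t)=H_r$, and put $\beta_i=\gamma_i/(\gamma_i+t)$ and $\beta=\sum_i\beta_i$. Applying Lemma 5 to larger values of $t$ and passing to the limit gives
$$(t-\sqrt t)\,\beta\ge2h_r.\tag{24}$$
For $1\le t'\le t$, concavity of the logarithm gives
$$\Gamma_\gamma(t')-H_r=\tfrac12\sum_i\log\big(1+\beta_i(t/t'-1)\big)\ge\tfrac\beta2\log(t/t').\tag{25}$$

If $t\ge e$, take $t'=t/e$ to get $\mathcal E_\gamma(H_r)\ge\beta t/(2e)\ge h_r/e$. If $t<e$, take $t'=1$ to get $\mathcal E_\gamma(H_r)\ge\beta(1-t^{-1/2})\ge2h_r/t$. Thus $\gamma$ satisfies (5).

Since $(\sqrt t-1)^3\ge0$, (24) implies $t^{3/2}\ge1+6h_r/\beta$. Using (25) and $\log(1+x)\ge x/(1+x/2)$,
$$\Gamma_\gamma(1)-H_r\ge\frac\beta3\log\Big(1+\frac{6h_r}\beta\Big)\ge\frac{2h_r}{1+3h_r/\beta}.$$
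Moreover, $\beta\ge1-\prod_i(1-\beta_i)=1-e^{-2H_r}$, so $1/\beta\le1+1/(2rh_r)$. Thus $\gamma$ satisfies (6).

Each of (5) and (6) defines a set of SNR vectors of the kind in Lemma 4. Hence both hold for $g$. ∎

## V. Coding With Total Power Constraint

Let $p^\circ$ be the least total power that gives forward capacity $H$. It is the water-filling value
$$p^\circ=\sum_{i\le l}(\varrho-\sigma_i^2)^+,\qquad\text{where}\quad\sum_{i\le l}\tfrac12\log^+(\varrho/\sigma_i^2)=H .$$

**Theorem 4.** *If $C_b\ge2\log\rho$, then Problem 2 is solvable if and only if $p>p^\circ$. If $G_b<2\log\rho$, then the infimum of the feasible $p$ is strictly larger than $p^\circ$.*

*Proof:* If $p>p^\circ$, there is an allocation with all $g_i>0$, $\sum_{i\le l}\sigma_i^2g_i<p$, and $C_f>H$. When $C_b\ge2h$, Theorem 1 applies.

Conversely, suppose a code solves Problem 2. Along a subsequence of horizons, its time-averaged forward powers converge. Increasing the limits slightly gives an allocation $g$ with $\sum_{i\le l}\sigma_i^2g_i<p$ to which Lemma 6 of Appendix A applies. Thus $C_f\ge H$, so $p>p^\circ$, and (7) holds. If feasible values of $p$ approached $p^\circ$, then $C_f$ would approach $H$ with $K$ bounded. Inequality (7) would then force $G_b\ge2h$. ∎

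For comparison, take a scalar source and $l$ subchannels of unit noise variance. LTI codes with perfect feedback need power $\rho^2-1$ [1]. With a noisy feedback link of capacity $2\log\rho$, the minimum over all codes is $l(\rho^{2/l}-1)$.

## VI. Numerical Examples

### A. Individual Subchannel Power Constraints

Let the source have $100$ antistable poles of magnitude $1.01$, and let each link have one subchannel. The condition $C_f>H$ requires a forward SNR above $1.01^{200}-1\approx6.316$. By Theorem 3, a feedback SNR of $0.0407$ is adequate, whereas a feedback SNR of $0.0388$ is not. The critical value is thus located within $5\%$, about $22$ dB below the forward SNR.

### B. Total Channel Power Constraint

The example in [1, Section VI] has pole log-magnitudes $1.2$, $1$, $0.55$, $0.5$ and noise variances $e^{0.1}$, $e$, $e^2$. Here $H=3.25$ and $p^\circ\approx62.385$, attained at forward SNRs of about $21.198$, $8.025$, and $2.320$. LTI codes approach this power with perfect feedback [1].

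Now let the feedback link be a single subchannel with SNR $100$. By Proposition 1, no linear code achieves bounded EEC at any forward power. Taking $t=1.5$ in (3), however, gives $\mathcal E_g(H)\ge2.41>2h$. By Theorem 1, Problem 2 remains solvable for every $p>p^\circ$.

## VII. Conclusion

The data-rate theorem for Gaussian channels does not depend on perfect feedback. It holds exactly once the feedback capacity reaches $2\log\rho$, and it fails when the total feedback SNR is below $2\log\rho$. For antistable poles of equal magnitude, the reserve (3) describes the whole tradeoff between the two links within the factor $2e$.

The exact boundary of this tradeoff remains open. For poles of very different magnitudes the gap can be larger, since our code protects every mode as strongly as the fastest one. The code is also an existence construction: it uses common randomness and rare high-power signals, and its complexity and error bound are very large. Practical codes with the same threshold are still to be found.

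## Appendix

### A. Necessary Conditions on the Feedback SNR

**Lemma 6.** *Suppose a code has bounded EEC and satisfies $\sum_{k=1}^N\mathbb E\,a_i(k)^2\le Ng_i$ for all $i$ and infinitely many $N$. Then $C_f\ge H$ and (7) holds.*

Since (1) is strict, a solution of Problem 1 also satisfies this hypothesis for slightly smaller $g$. This gives $C_f>H$ in Theorem 2.

*Proof:* Work on times $1,\dots,N$. Take $P$ and $\bar A$ as in Lemma 5, with $r=n_a$, and put $\chi=Pv(0)$. Let $\Omega$ consist of $\omega$, $x(0)$, $\eta(0)$, and the process noise minus its conditional mean given $\chi$. Then $\Omega$ is independent of $(\chi,w,w_b)$. All laws and information quantities below are conditioned on $\Omega$, and $\mathrm{ent}$ denotes entropy.

*Step 1: The output is nearly Gaussian.* The decoder yields $\hat\chi(y)$ with $\mathbb E\|\bar A^{N-1}(\chi-\hat\chi)\|^2=O(1)$. The Gaussian maximum-entropy bound gives $I(\chi;y)\ge NH-O(1)$. Given $(\chi,w_b)$, the map $w\mapsto y$ is triangular with diagonal $1$. Therefore
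$$\mathrm{ent}(y)-\mathrm{ent}(w)=I(\chi,w_b;y)\ge I(\chi;y)+I(w_b;y).$$
Let $q$ be the law with independent $\mathcal N(0,1+g_i)$ entries on forward subchannel $i$, and let $D_0=\mathrm{KL}(P_y\|q)$. The power constraint gives $D_0\le NC_f+\mathrm{ent}(w)-\mathrm{ent}(y)$. Hence
$$D_0+I(w_b;y)\le N(C_f-H)+O(1).\tag{26}$$
In particular, $C_f\ge H$.

*Step 2: Resampling the estimate of the fastest mode.* Let $\zeta^*\bar A=\lambda_1\zeta^*$, with $\|\zeta\|=1$ and $\mathrm{Re}\,\zeta\ne0$. Put $\psi=\mathrm{Re}\,\zeta^*\chi$, $\hat\psi(y)=\mathrm{Re}\,\zeta^*\hat\chi(y)$, and
$$f(\chi,y)=1+\rho^{2(N-1)}\big(\psi-\hat\psi(y)\big)^2 .$$
Then $\mathbb Ef(\chi,y)=O(1)$. The integer $J(y)=\lfloor N\hat\psi(y)\rfloor$ has second moment $O(N^2)$, and hence entropy $O(\log N)$. Conditioning on it raises $D_0$ by at most this entropy.

Apply Lemma 1, after rescaling, to the law of $y$ given $(J,\Omega)$. We obtain $\tilde y$, generated from $(y,\Omega)$ and fresh randomness, that is independent of $(J,\Omega)$ and satisfies
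$$\sum_{i\le l}\frac{\mathbb E\|y_i-\tilde y_i\|^2}{1+g_i}\le2D_0+O(\log N).\tag{27}$$

Draw $y'$ afresh from the law of $y$ given $(\tilde y,\Omega)$. Then $(y',\Omega)$ has the law of $(y,\Omega)$, and $J(y')$ is independent of $\chi$. Since $\psi$ has a bounded density, $|\psi-\hat\psi(y')|\ge1/N$ with probability $1-O(1/N)$. Thus
$$\mathbb E\log f(\chi,y')\ge2Nh-o(N).\tag{28}$$

*Step 3: Change of measure.* Given $(y,\Omega)$, the pair $(\chi,z)$ is independent of $y'$. Its conditional density is positive by (2). Hence
$$\mathbb Ef(\chi,y)=\mathbb E\Big[f(\chi,y')\,\frac{p(\chi,z\mid y')}{p(\chi,z\mid y)}\Big].$$
Take logarithms and apply Jensen's inequality. The integrable terms $\log p(y)$, $\|y\|^2$, and $\|u\|^2$ have the same means as their primed versions, where $u'=u(y')$. So (2) and (28) give
$$2Nh-o(N)\le\mathbb E\langle s,y-y'\rangle+\mathbb E\langle z,u-u'\rangle .\tag{29}$$

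In (29), we may replace $y'$ and $u'$ by $\bar y=\mathbb E[y\mid\tilde y,\Omega]$ and $\bar u=\mathbb E[u\mid\tilde y,\Omega]$. Inequality (27) remains true with $\bar y$ in place of $\tilde y$. By the Cauchy–Schwarz inequality, the first term in (29) is at most
$$\Big(N\sum_{i\le l}g_i(1+g_i)\Big)^{1/2}\big(2D_0+O(\log N)\big)^{1/2}.$$
Lemma 1 gives $\mathbb E\|\mathbb E[w_b\mid y,\Omega]\|^2\le2I(w_b;y)$. The second term in (29) is therefore
$$\mathbb E\|u-\bar u\|^2+\mathbb E\big\langle\mathbb E[w_b\mid y,\Omega],\,u-\bar u\big\rangle\le NG_b+\big(NG_b\big)^{1/2}\big(2I(w_b;y)\big)^{1/2}.$$
Add the two bounds, apply the Cauchy–Schwarz inequality and (26), and divide by $N$. Letting $N\to\infty$ gives (7). ∎

### B. Technical Lemmas

*Proof of Proposition 1:* Let $\xi$ be a unit vector with $\|A^{N-1}\xi\|\ge\rho^{N-1}$. Let $(\bar s,\bar u)$ be the change in the inputs up to time $N$ caused by adding $\xi$ to $v(0)$. Since $V>0$, finite power implies $\|\bar s\|^2+\|\bar u\|^2=O(N)$.

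By induction on time, adding $(\xi,-\bar s,\bar u)$ to $(v(0),w,w_b)$ changes $s$ by $\bar s$ and $z$ by $\bar u$, but leaves $y$ and $u$ unchanged. Write the Gaussian vector $(v(0),w,w_b)$ as $\tau(\xi,-\bar s,\bar u)$ plus a remainder independent of the scalar $\tau$. Then
$$\mathrm{Var}\,\tau=\big(\xi^\top V^{-1}\xi+\|\bar s\|^2+\|\bar u\|^2\big)^{-1}\ge c/N .$$
The decoder's observations do not depend on $\tau$, while $x(N)$ contains the term $\tau A^{N-1}\xi$. ∎

*Proof of Lemma 3:* Put $F=A^B$, $f=\|F\|\ge1$, and $\xi_k=x(kB)$. Then $\xi_{k+1}=F\xi_k+\zeta_k$ with i.i.d. Gaussian $\zeta_k$.

Let $\mathbb B$ be the unit ball and $\mathcal K=F\mathbb B+\mathbb B$. We can cover $\mathcal K$ by $O(\prod_i(1+\varsigma_i))$ balls of radius $1/8$ centered in $\mathcal K$, where the $\varsigma_i$ are the singular values of $F$. Gelfand's formula for the exterior powers of $A$ shows that this number is $e^{BH+o(B)}$, hence less than $M$. Let one symbol mean *overflow*, and assign centers to the others so that every center is used.

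Start with $c_0=0$ and $\Delta_0=1$.

- If $(\xi_{k+1}-Fc_k)/\Delta_k\in\mathcal K$, send a center $b$ within $1/8$ of it. Set $c_{k+1}=Fc_k+\Delta_kb$ and $\Delta_{k+1}=\max\{1,\Delta_k/2\}$.
- Otherwise send overflow. Set $c_{k+1}=Fc_k$ and $\Delta_{k+1}=4f\Delta_k$.

Running these updates on an arbitrary string $\nu$ defines $c(\nu)$. Put $d_k=\|\xi_k-c_k\|$, choose $\beta$ with $2^\beta\ge8f$, and let
$$W_k=\Delta_k\max\{1,4d_k/\Delta_k\}^\beta\ge\max\{\Delta_k,d_k\}.$$

There are three cases.

- Without overflow, $d_{k+1}\le\Delta_{k+1}/4$, so $W_{k+1}\le\max\{1,W_k/2\}$.
- With overflow and $\|\zeta_k\|\le\max\{\Delta_k,d_k\}$, we must have $d_k>\Delta_k$. Then $d_{k+1}\le2fd_k$, so $W_{k+1}\le4f2^{-\beta}W_k\le W_k/2$.
- In the remaining case, $W_{k+1}\le4f\|\zeta_k\|(2\|\zeta_k\|)^\beta$.

Thus $W_{k+1}\le W_k/2+1+4f2^\beta\|\zeta_k\|^{\beta+1}$, and $\sup_k\mathbb EW_k^2<\infty$.

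Finally, every center has norm at most $2f$. Starting from the state at step $k-j$, any $j$ symbols therefore produce a point whose distance from $F^jc_{k-j}$ is at most
$$\sum_{i=0}^{j-1}f^{j-1-i}\cdot2f\cdot(4f)^i\Delta_{k-j}\le(4f)^j\Delta_{k-j}\le(8f)^j\Delta_k .$$
This applies to both $c_k$ and $c(\nu)$, so $\|\xi_k-c(\nu)\|\le3(8f)^jW_k$. Take $\theta=2\log(8f)=B(2h+o(1))$. ∎

*Proof of Lemma 4:* Let $\Lambda_N$ be the random vector measure on $[0,1]$ that puts mass $(a_i(k)^2/N)_{i\le L}$ at $k/N$, for $k=1,\dots,N$. The total masses have bounded means, so the laws of the $\Lambda_N$ are tight for the weak topology. Along a subsequence, $\Lambda_N$ converges in law to some $\Lambda$. By Fatou's lemma, $\mathbb E\Lambda[0,1]\le g$.

Let $\Lambda^\circ$ lie in the support of the law of $\Lambda$. Let $\tau\in(0,1)$ be a point where its distribution function has a finite derivative $\gamma(\tau)$. We claim that $\gamma(\tau)$ is a local power vector.

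Given $d$ and $\varepsilon>0$, choose a small $\delta>0$ such that $\Lambda^\circ$ has no atom at $\tau,\tau+\delta,\dots,\tau+d\delta$, and gives each of the $d$ intervals between these points a mass within $\varepsilon\delta$ of $\gamma(\tau)\delta$. Consider the measures whose masses, in every component, exceed $(\gamma_i(\tau)-2\varepsilon)\delta$ on slightly smaller open intervals and are below $(\gamma_i(\tau)+2\varepsilon)\delta$ on slightly larger closed intervals. They form an open neighborhood of $\Lambda^\circ$. For large $N$ in the subsequence, this neighborhood contains $\Lambda_N$ with probability bounded away from zero.

On that event, the $d$ blocks of length $\lfloor N\delta\rfloor$ starting at $\lceil N\tau\rceil$ have powers within $3\varepsilon$ of $\gamma(\tau)$. Letting $\varepsilon\to0$ sufficiently slowly proves the claim.

Thus $\gamma(\tau)\in\mathcal C$ for almost every $\tau$. Since $\Lambda^\circ[0,1]\ge\int_0^1\gamma(\tau)\,d\tau$, we get $\Lambda^\circ[0,1]\in\mathcal C$. Hence $\Lambda[0,1]\in\mathcal C$ almost surely, so $\mathbb E\Lambda[0,1]\in\mathcal C$ and $g\in\mathcal C$. ∎
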